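\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathcal{S}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

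\title{On the rational homology of congruence subgroups of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Betti numbers of the preimages in $\Out(F_n)$ of congruence subgroups of $\GL_n(\Z)$. We show that for large level, all but a proportion $O(1/\sqrt{\log n})$ of their rational homology lies in the single odd degree $2n-3$. The top Betti number divided by the index has a limit, and this limit is asymptotic to $(n/e)^n/(n\log n)^2$. The proof combines a resolution by sphere systems with a randomly chosen filtration of a graph complex. As an application we estimate the summand of the $p$-adic Farrell--Tate $K$-theory of $\Out(F_{p(n-1)+1})$ which comes from free $\Z/p$-actions on graphs, and show that almost all of it is odd. For $n=2$ this summand was computed by Andrew and Patchkoria.
\end{abstract}

\maketitle

\section{Introduction}

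The rational homology of $\Out(F_n)$ vanishes above degree $2n-3$ by work of Culler and Vogtmann \cite{CV}, and in a stable range by work of Galatius \cite{Galatius}. In between it is known completely only for $n\leq 8$, the last two cases being computer calculations of Bartholdi \cite{Bartholdi} and of Grego, V\'itek and Willwacher \cite{GVW}. The main source of information in large rank is the rational Euler characteristic, whose growth was determined in \cite{BV}:

\begin{thm}[Borinsky--Vogtmann]\label{thm: BV}
For $n\geq 2$ the number $\chi(\Out(F_n))$ is negative, and as $n\to\infty$,
\[
|\chi(\Out(F_n))|\sim \frac{\Gamma(n-\tfrac32)}{\sqrt{2\pi}\,\log^2 n}\sim \Big(\frac ne\Big)^n\frac{1}{(n\log n)^2}.
\]
\end{thm}

\noindent Thus a torsion-free finite index subgroup of $\Out(F_n)$ has a great deal of odd dimensional homology. The Euler characteristic does not say in which degrees this homology lies, and it gives no upper bound for any Betti number. The cell complexes coming from Outer space do not help directly, as their size exceeds the Euler characteristic by a factor exponential in $n$.

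Finite index subgroups arise naturally in the work of Andrew and Patchkoria \cite{AP}. They use L\"uck's Chern character \cite{LuckK} to split the $p$-adic Farrell--Tate $K$-theory $\widehat{K_p}^*(B\Out(F_N))$ into summands given by the cohomology of centralisers. When $N=p(n-1)+1$ there is one conjugacy class $\Phi$ of order $p$ which is realised by a free action on a graph. Its centraliser modulo $\langle\Phi\rangle$ is the stabiliser $\Gamma_1(p)\leq\Out(F_n)$ of a non-zero homomorphism $F_n\to\Z/p$. For $n=2$ this group acts on a tree, and they find that its first Betti number is $\frac1{24}(p-5)(p-7)$ for $p\geq5$. This is the source of their odd classes in $K$-theory.

In this paper we treat all ranks. By a \emph{congruence subgroup} of $\Out(F_n)$ we mean the preimage of a congruence subgroup of $\GL_n(\Z)$. By L\"uck approximation the limits
\[
\beta_k(n)=\lim_{p\to\infty}\frac{\dim H_k(\Gamma_1(p);\Q)}{[\Out(F_n):\Gamma_1(p)]}
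\]
exist. One gets the same limits from the principal congruence subgroups and, if $n\geq3$, from the preimages of any sequence of distinct torsion-free finite index subgroups of $\GL_n(\Z)$ (see Section~\ref{Sec: prelim}). Our main result, which we prove as Theorem~\ref{thm: main} in Section~\ref{Sec: main}, locates almost all of this homology and determines its size.

\begin{thmx}\label{thmA}
There is an absolute constant $C$ such that for all $n\geq2$ and $j\geq1$,
\[
\left|\frac{\beta_{2n-3}(n)}{|\chi(\Out(F_n))|}-1\right|\leq \frac{C}{\sqrt{\log n}}
\qquad\text{and}\qquad
\frac{\beta_{2n-3-j}(n)}{|\chi(\Out(F_n))|}\leq \frac{C}{\sqrt{\log n}}\cdot\frac{j^3}{j!}.
\]
In particular, $\beta_{2n-3}(n)$ and $\sum_k\beta_k(n)$ are both asymptotic to $(n/e)^n/(n\log n)^2$.
\end{thmx}

The corresponding limits for $\GL_n(\Z)$ itself are all zero when $n\geq3$. We also stress that the $\beta_k(n)$ are not the $\ell^2$-Betti numbers of the group $\Out(F_n)$, the top one of which is non-zero by Gaboriau and No\^us \cite{GN}. Every congruence subgroup contains the Torelli group, so results about chains of subgroups with trivial intersection do not apply to them. The $\beta_k(n)$ are instead the $\ell^2$-Betti numbers of the quotient of Outer space by the Torelli group, with its action of $\GL_n(\Z)$.

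Write $\widehat{K_p}^*(B\Out(F_N))_\Phi$ for the summand indexed by $\Phi$. We prove the following consequence as Theorem~\ref{thm: K} in Section~\ref{Sec: low}.

\begin{thmx}\label{thmB}
Let $n\geq2$. Then
\begin{align*}
\lim_{p\to\infty}p^{-n}\dim_{\Q_p}\widehat{K_p}^1(B\Out(F_{p(n-1)+1}))_\Phi&=|\chi(\Out(F_n))|\cdot\big(1+O(1/\sqrt{\log n})\big),\\
\lim_{p\to\infty}p^{-n}\dim_{\Q_p}\widehat{K_p}^0(B\Out(F_{p(n-1)+1}))_\Phi&=|\chi(\Out(F_n))|\cdot O(1/\sqrt{\log n}),
\end{align*}
with absolute implied constants. For $n=3$ the two limits are $\frac1{48}$ and $0$.
\end{thmx}

Two natural questions are left open. We show that $\beta_k(n)=0$ for $k\leq n-1$ and $n\geq3$, but for $n\geq4$ we do not decide whether $\beta_k(n)$ is exactly zero for all $k<2n-3$. Secondly, the level has to be large compared with $n$, so we do not obtain the analogue of Theorem~\ref{thmA} for $\Out(F_n)$ itself.

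We now outline the proof. In Section~\ref{Sec: spheres} we filter the homology of $\Aut(F_n)$ by the rank $m$ of a free factor. The $m$-th term involves the pointwise stabiliser $A_{m,n}$ of $F_m$, and a complex $\St_m$ of graphs all of whose cycles pass through the basepoint. In Section~\ref{Sec: stabilisers} we show that at large level $A_{m,n}$ has essentially all of its homology in its top degree. The main step is Section~\ref{Sec: Steinberg}, where we show that the homology of $\St_m$ lies in its top degree up to a proportion $O(1/\sqrt m)$. The level structure gives each cycle of a graph a label in $\Z/p$. We order the labels at random, single out the cycle with the smallest label, and slide the rest of the graph around that cycle. This estimate is useful only for large $m$, and in Section~\ref{Sec: Euler} we show that the terms with $m\leq\frac1{20}\log n$ contribute very little.

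The geometric input is due to Hatcher \cite{Hatcher} and Hatcher--Vogtmann \cite{HV}; related reductions of sphere complexes appear in \cite{Bruck}. The use of infinite order twists to bound homology growth is in the spirit of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}; see also \cite{AGHK}. Trees with leaves labelled by $\Z/p$ occur in Goncharov's work on multiple polylogarithms and modular varieties \cite{Goncharov}, although we do not use his results. The generating functions of Section~\ref{Sec: Euler} follow the method of \cite{BV}.

\section{Preliminaries on homology growth}\label{Sec: prelim}

A sequence $(X_i)$ of non-empty finite $\GL_n(\Z)$-sets is \emph{asymptotically free} if, for each $g\neq1$, the proportion of points of $X_i$ fixed by $g$ tends to $0$. We use the approximation theorem of L\"uck \cite{LuckApprox}, as extended by Farber \cite{Farber} and Elek--Szab\'o \cite{ES}, in the following form.

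\begin{thm}\label{thm: approx}
Let $G$ be a group of type $FP_\infty$ over $\Q$ with a homomorphism to $\GL_n(\Z)$, and let $(X_i)$ be asymptotically free. Then $\dim H_k(G;\Q[X_i])/|X_i|$ converges. The limit is the von Neumann dimension of $H_k(G;\mathcal N(\GL_n(\Z)))$, and so does not depend on $(X_i)$.
\end{thm}

\begin{ex}
For a prime $p$ put $\Omega_n=\Hom(F_n,\F_p)$. As $p\to\infty$ these sets are asymptotically free, since for large $p$ the fixed points of $g\neq1$ form a proper subspace. For $n\geq2$ the set $\Omega_n\setminus\{0\}$ is a single orbit with stabiliser $\Gamma_1(p)$, so the limit for $G=\Out(F_n)$ is $\beta_k(n)$. The coset spaces of the principal congruence subgroups are also asymptotically free. For $n\geq3$, so are those of any sequence of distinct torsion-free finite index subgroups of $\GL_n(\Z)$, by the Benjamini--Schramm convergence of higher rank lattices \cite[Theorem 1.5]{ABB}.
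\end{ex}

From now on $n$ is fixed and $\Bbbk$ is a field whose characteristic is $0$ or greater than $n+1$. Finite subgroups of $\Aut(F_n)$ and $\Out(F_n)$ embed in $\GL_n(\Z)$, so their orders are invertible in $\Bbbk$. Hence $\Aut(F_m)$ has cohomological dimension $2m-2$ over $\Bbbk$ for $1\leq m\leq n$, and $\Out(F_n)$ has cohomological dimension $2n-3$ \cite{CV}.

A \emph{family} is a collection of finite dimensional $\Bbbk$-vector spaces, or modules, indexed by the primes $p$. We call it \emph{negligible} if its dimension is $O(p^{n-1})$. Here the implied constant may depend on everything except $p$, whereas the letter $C$ always denotes an absolute constant, which may change from line to line. Negligible families are closed under subquotients and extensions, and under taking homology of a group of type $FP_\infty$. We can therefore ignore them in spectral sequences. An endomorphism of a family is \emph{almost invertible} if its kernel, or equivalently its cokernel, is negligible.

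Finally, if $G$ is of type $VFP$ and $X$ is a finite $G$-set with torsion-free stabilisers, then
\begin{equation}\label{eq: euler}
\sum_k(-1)^k\dim H_k(G;\Bbbk[X])=\chi(G)\,|X|
\end{equation}
by Shapiro's lemma; see \cite[Section IX.7]{Brown}.

\section{Sphere systems and the rank filtration}\label{Sec: spheres}

Let $M_{g,s}$ be the connected sum of $g$ copies of $S^1\times S^2$ with $s$ open balls removed. The simplices of the sphere complex $\Sph(M_{g,s})$ are the isotopy classes of systems of disjoint, pairwise non-parallel spheres, none of which bounds a ball or is parallel to the boundary. We identify a free group $F$ of rank $g\geq1$ with $\pi_1(M_{g,1})$, based on the boundary. By Laudenbach's theorem $\Aut(F)$ acts on $\Sph(M_{g,1})$ (see \cite{Hatcher}). For a system $\sigma$, the \emph{base region} is the complementary region containing the boundary. Its fundamental group $B(\sigma)$ is a free factor of $F$, which is proper unless $\sigma$ is empty.

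\begin{thm}\label{thm: spheres}\leavevmode
\begin{enumerate}[\rm(i)]
\item \cite{Hatcher} If $g\geq1$ then $\Sph(M_{g,s})$ is contractible.
\item \cite[Theorem 2.1]{HV} If $H$ is a proper free factor of $F$, possibly trivial, then the systems $\sigma$ with $H\leq B(\sigma)$ form a contractible subcomplex $\Sph_H$.
\item \cite{Vogtmann} For $k\geq2$, the complex $\Sph(M_{0,k+1})$ of trees with $k+1$ labelled leaves has dimension $k-3$, and is homotopy equivalent to a wedge of $(k-1)!$ spheres of that dimension.
\end{enumerate}
\end{thm}

Let $\Tr_k$ be the augmented chain complex of $\Sph(M_{0,k+1})$, graded by the total number of edges of the tree. Let $\Tr_1$ have a single generator in degree $1$, the tree with one edge. For all $k\geq1$, the homology of $\Tr_k$ has rank $(k-1)!$ and lies in the top degree $2k-1$.

\begin{defn}
A sphere system, possibly empty, is \emph{arboreal} if all regions other than the base region are simply connected, and every cycle of the dual graph passes through the base vertex. For a free factor $H$ of $F$, let $K(F,H)$ be the subcomplex of the augmented chain complex of the sphere complex spanned by the arboreal $\sigma$ with $H\leq B(\sigma)$. It is graded by the number $|\sigma|$ of spheres. Let $K^+(F)\subset K(F,1)$ be spanned by the arboreal $\sigma$ with $B(\sigma)\neq1$.
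\end{defn}

\begin{lem}\label{lem: arboreal}
If $H\neq F$ then $K(F,H)$ is acyclic. The complex $K^+(F)$ is $\Aut(F)$-equivariantly quasi-isomorphic to the augmented chain complex of the poset of proper non-trivial free factors of $F$, in which a chain with $t$ elements has degree $t$.
\end{lem}

\begin{proof}
If the base region is $M_{g',s'}$, then removing a sphere adjacent to it strictly increases $3g'+s'$, and removing any other sphere leaves the region unchanged. Filter the augmented chain complex of $\Sph_H$ by this number. The associated graded complex is a direct sum over the possible systems $\sigma_0$ of spheres adjacent to the base region. Up to a shift, the summand of $\sigma_0$ is the tensor product of the augmented chain complexes of $\Sph(M)$, where $M$ runs over the other regions of $\sigma_0$. By Theorem~\ref{thm: spheres}(i) it is acyclic unless all these regions are simply connected, and the remaining summands are spanned by exactly the arboreal systems. So $K(F,H)$ computes the reduced homology of $\Sph_H$, which is zero.

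In the same way $K^+(F)$ is quasi-isomorphic to the augmented chain complex of the subcomplex of all $\sigma$ with $B(\sigma)\neq1$. The map $\sigma\mapsto B(\sigma)$ from this subcomplex to the poset is equivariant and order reversing, and its fibres $\Sph_H$ are contractible. By Quillen's fibre lemma it is a homotopy equivalence.
\end{proof}

Let $A(F,H)\leq\Aut(F)$ be the pointwise stabiliser of $H$, and write $A_{m,n}=A(F_n,F_m)$. We recall the standard description of its action on $K(F,H)$. Let $\sigma$ be arboreal and put $B=B(\sigma)$. Cutting the dual graph at the base vertex leaves trees $T_1,\dots,T_c$, where a loop counts as a tree with one edge. If $T_i$ has $k_i+1$ leaves, then $k_i\geq1$ and $\sum k_i$ is the corank of $B$. Put $s=\sum(k_i+1)$. Choose a leaf $e_0$ in each tree, and for every other leaf $e$ of that tree let $\tau_e\in F$ be a loop leaving the base region through $e_0$ and returning through $e$. The $\tau_e$ form a basis of a free complement of $B$. The elements of $A(F,H)$ which preserve $\sigma$ and act trivially on its dual graph form a group
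\begin{equation}\label{eq: stabiliser}
B^s\rtimes A(B,H).
\end{equation}
Here $A(B,H)$ fixes the $\tau_e$, while $(w_e)\in B^s$ fixes $B$ and sends $\tau_e$ to $w_{e_0}^{-1}\tau_ew_e$. The quotient of $\Stab(\sigma)$ by \eqref{eq: stabiliser} is the finite group of automorphisms of the based dual graph, whose order is invertible in $\Bbbk$ when $F$ has rank at most $n$. Two systems in $K(F,H)$ lie in the same orbit exactly when their based dual graphs are isomorphic.

\begin{lem}\label{lem: cd}
The group $A_{m,n}$ is of type $VFP$. If $m\geq1$, its cohomological dimension over $\Bbbk$ is at most $2(n-m)$.
\end{lem}

\begin{proof}
For $m<n$, the positive degree part of $K(F_n,F_m)$ is a finite resolution of $\Z$ by modules induced from the stabilisers above. So the first claim follows by induction on $n-m$. By Fel'dman's theorem \cite[Theorem 5.5]{Bieri}, cohomological dimension over a field is additive in extensions whose kernel is of type $FP$ and whose quotient has finite dimension. Apply this to $A_{m,n}\rtimes\Aut(F_m)\leq\Aut(F_n)$.
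\end{proof}

\begin{defn}
For $m\geq1$, the \emph{Steinberg complex} is
\[\St_m=\Bbbk\otimes\big(K(F_m,1)/K^+(F_m)\big).\]
For an $\Aut(F_m)$-module $U$ we write $\St_m(U)=\St_m\otimes_{\Aut(F_m)}U$.
\end{defn}

Concretely, $\St_m$ is spanned by the marked based graphs of rank $m$ in which every cycle passes through the basepoint and every other vertex has valence at least $3$. A graph is oriented by an ordering of its edges, its degree is the number of edges, and the differential is the signed sum of the collapses of edges which are not loops. Thus $\St_m$ is a complex of projective $\Bbbk[\Aut(F_m)]$-modules in degrees $m,\dots,2m-1$.

\begin{prop}\label{prop: rank filtration}
For any finite dimensional $\Bbbk[\Aut(F_n)]$-module $W$,
\[
\dim H_k(\Aut(F_n);W)\leq\sum_{m=1}^n\sum_q\dim H_{k+1-q}\big(\St_m(H_q(A_{m,n};W))\big).
\]
\end{prop}

\begin{proof}
The poset of non-trivial free factors of $F_n$, including $F_n$, is contractible. Filter its chain complex by the rank $m$ of the largest element of a chain. The $m$-th graded piece is induced from the setwise stabiliser $A_{m,n}\rtimes\Aut(F_m)$ of $F_m$, acting on the augmented chain complex of the poset of proper non-trivial free factors of $F_m$. By Lemma~\ref{lem: arboreal} this complex is quasi-isomorphic to $K^+(F_m)$, and hence to $\St_m$ shifted down by one. The group $A_{m,n}$ acts trivially on it. Now apply Shapiro's lemma and the Lyndon--Hochschild--Serre spectral sequence.
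\end{proof}

\section{Pointwise stabilisers of free factors}\label{Sec: stabilisers}

Let $H$ be a non-trivial free factor of a free group $F$ of rank at most $n$. Let $r$ be its corank, and fix a primitive element $z\in H$.

\begin{defn}
An element $g\in A(F,H)$ is a \emph{twist} if some free complement of $H$ has a basis $t_1,\dots,t_r$ such that $g(t_i)=z^{a_i}t_iz^{-b_i}$ for all $i$, with $a_i\neq b_i$ for at least one $i$. A family $W$ of $A(F,H)$-modules is \emph{generic} if $g-1$ is almost invertible on $W$ for every twist $g$. Equivalently, $H_*(\langle g\rangle;W)$ is negligible.
\end{defn}

\begin{ex}\label{ex: generic}
Let $F=F_n$ and $W=V\otimes\Bbbk[\Omega_n]$, where $V$ is a finite dimensional module which does not depend on $p$. For large $p$, a given twist $g$ has orbits of length $p$ on the set of $y\in\Omega_n$ with $y(z)\neq0$. So it has at most $2p^{n-1}$ orbits on $\Omega_n$. Each orbit contributes at most $\dim V$ to the kernel of $g-1$, and hence $W$ is generic.
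\end{ex}

\begin{prop}\label{prop: relative}
If $W$ is generic, then $H_k(A(F,H);W)$ is negligible for $k\neq2r$.
\end{prop}

The inductive step uses the following lemma.

\begin{lem}\label{lem: generic}
Let $W$ be generic, and consider the group \eqref{eq: stabiliser} of a system in $K(F,H)$. Then $H_q(B^s;W)$ is negligible for $q\neq s$, and $H_s(B^s;W)$ is a generic family of $A(B,H)$-modules.
\end{lem}

\begin{proof}
For $\nu\in\Z^s$ write $z^\nu=(z^{\nu_e})_e\in B^s$, and let $z_e$ be the element $z$ of the factor indexed by $e$. Every tree has at least two leaves, so $z_e$ is a twist. Hence $H_0(B;W)$ is negligible for the first factor $B$. The other $z_e$ commute with this factor, so $z_e-1$ is almost invertible on the two-term complex computing $H_*(B;W)$, and therefore on $H_1(B;W)$. Continuing one factor at a time proves the first claim.

Let $g\in A(B,H)$ be a twist, say $g(t_i)=z^{a_i}t_iz^{-b_i}$, and put $L=B\rtimes\langle g\rangle$. Consider the exact sequence of $L$-modules $0\to I\to\Z B\to\Z\to0$, in which $\Z B\cong\Z[L/\langle g\rangle]$. As a $\Z B$-module, $I$ is free on the elements $t_i-1$ together with the $h-1$ for $h$ in a basis of $H$. The latter are fixed by $g$, so they generate a sum of copies of $\Z[L/\langle g\rangle]$. Modulo this submodule $g(t_i-1)=z^{a_i}(t_i-1)$, so the quotient is $\bigoplus_i\Z[L/\langle z^{-a_i}g\rangle]$.

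Taking the tensor product of $s$ copies of the resolution $I\to\Z B$, we see that over $L'=B^s\rtimes\langle g\rangle$ the trivial module has a finite resolution whose terms have finite filtrations with quotients of the form $\Z[L'/\langle z^\nu g\rangle]$. Each $z^\nu g$ is a twist in $A(F,H)$, with respect to the basis formed by the $t_i$ and the $\tau_e$. By Shapiro's lemma $H_*(L';W)$ is negligible. By the first claim, $H_{i+s}(L';W)$ agrees with $H_i(\langle g\rangle;H_s(B^s;W))$ up to negligible families, so the latter is negligible too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: relative}]
For $k>2r$ use Lemma~\ref{lem: cd}. For $k<2r$ we induct on $r$, the case $r=0$ being empty. As $K(F,H)$ is acyclic and is $\Z$ in degree $0$, the dimension of $H_k(A(F,H);W)$ is at most the sum, over the finitely many orbits of non-empty $\sigma$, of the dimensions of
\[
H_{k+1-|\sigma|}(B^s\rtimes A(B,H);W).
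\]
Here we have passed from $\Stab(\sigma)$ to a subgroup whose index is invertible in $\Bbbk$. Let $j\geq1$ be the corank of $B$ in $F$. By Lemma~\ref{lem: generic} and induction, the displayed family is negligible unless $k+1-|\sigma|\geq s+2(r-j)$. Since $|\sigma|\geq j$ and $s\geq j+1$, this inequality forces $k\geq2r$.
\end{proof}

Write $\chi_{m,n}=\chi(A_{m,n})$. In particular $\chi_{0,n}=\chi(\Aut(F_n))$, which equals $(n-1)|\chi(\Out(F_n))|$ for $n\geq2$.

\begin{cor}\label{cor: top dimension}
Let $\ell$ be an odd prime and $W=\Bbbk[\GL_n(\F_\ell)\times\Omega_n]$. For $1\leq m\leq n$,
\[
\dim H_{2(n-m)}(A_{m,n};W)=\chi_{m,n}\dim W+O(p^{n-1}).
\]
In particular $\chi_{m,n}\geq0$.
\end{cor}

\begin{proof}
The point stabilisers are torsion-free, so this follows from \eqref{eq: euler}, Example~\ref{ex: generic} and Proposition~\ref{prop: relative}.
\end{proof}

\section{The homology of the Steinberg complex}\label{Sec: Steinberg}

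Let $1\leq m\leq n$. A family $U$ of $\Aut(F_m)$-modules is \emph{labelled} if $U=\bigoplus_{y\in\Omega_m}U_y$, where $gU_y=U_{gy}$ for $g\in\Aut(F_m)$ and $\dim U_y=O(p^{n-m})$ uniformly in $y$. The $U_y$ with $y$ in a bounded number of hyperplanes then span a negligible family. In this section we prove the following.

\begin{thm}\label{thm: Steinberg}
If $U$ is labelled and $j\geq1$, then
\[
\dim H_{2m-1-j}(\St_m(U))\leq\frac{12\,j^3}{j!\;m^{5/2}}\,\dim U+O(p^{n-1}).
\]
\end{thm}

We first study a variant of $\St_m$ in which a cycle has been chosen, and then use the labels to make that choice.

\subsection{Graphs with a chosen circuit}
Let $G$ be one of the marked graphs spanning $\St_m$. A \emph{circuit} of $G$ is an unoriented embedded cycle. It passes through the basepoint, so it determines an element of $F_m$ up to inversion. Let $Z(G)$ be the set of these elements. If cutting $G$ at the basepoint gives trees with $k_1+1,\dots,k_c+1$ leaves, then circuits correspond to pairs of leaves of the same tree, so
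\begin{equation}\label{eq: circuits}
|Z(G)|=\sum_i\binom{k_i+1}{2},\qquad \sum_ik_i=m.
\end{equation}
Every circuit of a collapse $G/e$ is the image of a circuit of $G$. Therefore
\begin{equation}\label{eq: monotone}
Z(G/e)\subset Z(G).
\end{equation}
It follows that the pairs $(G,z)$ with $z\in Z(G)$ span a chain complex $D$, whose differential is the signed sum of those collapses $G/e$ in which $z$ is still a circuit.

We call the components of the space $G\setminus z$ the \emph{pieces} of $(G,z)$. A piece $\alpha$ is a tree with $k_\alpha+1\geq2$ ends attached to $z$, and $\sum k_\alpha=m-1$. At most one end of each piece is attached away from the basepoint, since otherwise some cycle would miss the basepoint. There are three kinds of edge to collapse in $D$. Collapsing an edge of $z$, or an edge disjoint from $z$, preserves the number of pieces. Collapsing an edge with exactly one endpoint on $z$ increases it. Let $\gr D$ be the associated graded complex for the filtration by the number of pieces.

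We now describe $\gr D$. Say that two pairs $(G,z)$ are in the same \emph{class} if they differ by sliding ends along $z$ and by changing the trees inside the pieces. Each class contains a graph in which $z$ is a loop and each piece has at most one vertex; fix one such graph, and an orientation of $z$. Record how far each end has been slid by a real number, where one turn around $z$ has length $1$. The allowed positions of the ends of a piece $\alpha$ form the graph
\[
X_\alpha=\{x\in\R^{k_\alpha+1}:\text{at most one coordinate of $x$ is not an integer}\}.
\]
Let $X=\prod_\alpha X_\alpha$, a cube complex, and let $X'$ be its subdivision by the hyperplanes on which two coordinates differ by an integer. An open $d$-simplex of $X'$ corresponds to a way of attaching the ends for which $z$ has $d+1$ edges, and its faces correspond to the collapses of these edges. So the summand of $\gr D$ spanned by the class is
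\[
C_*(X')\otimes\bigotimes_\alpha\Tr_{k_\alpha},\quad\text{shifted up by one}.
\]
The lattice $T=\prod_\alpha\Z^{k_\alpha+1}$ of translations of $X$ acts by the automorphisms of $F_m$ which slide ends around $z$. These are given by the same formula as in \eqref{eq: stabiliser}, with each $w_e$ a power of $z$. Thus $T$ embeds in $\Aut(F_m)$, and it is normal of finite index in the stabiliser of the class. The quotient is the group of automorphisms of the chosen based graph which preserve $z$.

Replacing $X'$ by $X$, and each $\Tr_{k_\alpha}$ by its top homology, gives an invariant subcomplex $E\subset\gr D$. The inclusion is a quasi-isomorphism of bounded complexes of projective $\Bbbk[\Aut(F_m)]$-modules. A cube of $X$ is a product of edges and vertices; we say that $\alpha$ is \emph{moving} if its factor is an edge and \emph{resting} if it is a vertex. A cube with $j$ resting pieces contributes to $E$ a space of dimension $\prod_\alpha(k_\alpha-1)!$ in degree $2m-1-j$. Write $E(U)=E\otimes_{\Aut(F_m)}U$.

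\begin{lem}\label{lem: exact}
If $U$ is labelled, then $H_t(E(U))$ is negligible for $t<2m-1$.
\end{lem}

\begin{proof}
There are finitely many orbits of classes, so it is enough to show that the homology of $C_*(X)\otimes_TU$ is negligible below the top degree. For each piece $\alpha$ choose an end, and let $g_\alpha\in T$ slide it once around $z$. Since $\alpha$ has another end, $g_\alpha$ acts on $H_1(F_m)$ as a non-trivial transvection. It therefore has $O(p^{m-1})$ orbits on $\Omega_m$, and $g_\alpha-1$ is almost invertible on $U$.

Let $R_\alpha$ be the group ring of $\Z^{k_\alpha+1}$. Then $C_*(X_\alpha)$ is a two-term complex $R_\alpha^{k_\alpha+1}\to R_\alpha$. It contains the subcomplex $g_\alpha-1\colon R_\alpha\to R_\alpha$, and the quotient is free and lies in degree $1$. Tensoring this subcomplex with the other factors and with $U$ gives the mapping cone of $g_\alpha-1$ on a complex of copies of $U$, which has negligible homology. So we may replace the factors one at a time by complexes concentrated in degree $1$.
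\end{proof}

\subsection{Choosing the circuit at random}
Assume that $p$ is odd. For $y\in\Omega_m$, each circuit $z$ has a label $y(z)\in\F_p/\{\pm1\}$. Call $(G,y)$ \emph{regular} if the labels of the circuits of $G$ are non-zero and pairwise distinct. Distinct circuits have distinct supports, so for fixed $G$ this excludes only a bounded number of hyperplanes in $\Omega_m$. A regular pair has trivial stabiliser in $\Aut(F_m)$: an automorphism of $G$ preserving $y$ fixes each circuit and its orientation, so it is an element of finite order acting trivially on $H_1(F_m)$.

Fix a total order on $\F_p/\{\pm1\}$. Call a triple $(G,z,y)$ \emph{good} if $(G,y)$ is regular and $z$ has the smallest label among the circuits of $G$. The set $Z(G)$ is the same for all the graphs lying over an open cube $q$ of $X$, and we denote it by $Z(q)$. So it makes sense to say that $(q,y)$ is regular, or good. By \eqref{eq: monotone}, for each $y$ the good cubes form a subcomplex of $X$. Let $E^{\mathrm{good}}\subset E(U)$ be the subcomplex spanned by the summands belonging to good pairs $(q,y)$.

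\begin{lem}\label{lem: good}
We have $\dim H_t(\St_m(U))\leq\dim H_t(E^{\mathrm{good}})+O(p^{n-1})$, where the error term does not depend on the order.
\end{lem}

\begin{proof}
By \eqref{eq: monotone}, the summands $G\otimes U_y$ with $(G,y)$ regular span a subcomplex of $\St_m(U)$, and the quotient is negligible. Filter this subcomplex by the smallest label of a circuit, which the differential cannot decrease. A collapse preserves the smallest label exactly when it preserves the unique circuit carrying it. So the associated graded complex is the subcomplex of $D\otimes_{\Aut(F_m)}U$ spanned by the good triples. Filter that by the number of pieces. The passage from $\gr D$ to $E$ remains a quasi-isomorphism after restricting to any subcomplex of $X$, so the result is quasi-isomorphic to $E^{\mathrm{good}}$. Passing to an associated graded complex does not decrease the dimension of homology.
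\end{proof}

Call a good pair $(q,y)$ \emph{exposed} if $q$ is a codimension one face of a cube $q'$ such that $(q',y)$ is not good.

\begin{lem}\label{lem: exposed}
Let $q$ be a cube with $j\geq1$ resting pieces, which have $k_1+1,\dots,k_j+1$ ends. Choose the total order uniformly at random. For all $y$ outside a bounded number of hyperplanes, the probability that $(q,y)$ is exposed is at most
\[
\frac{4j}{m^2}\sum_{i=1}^j\min\Big\{1,\frac{8j\,k_i(k_i+1)}{m}\Big\}.
\]
\end{lem}

\begin{proof}
We may assume that $y$ is regular for $q$ and for the finitely many cubes containing $q$. Cutting a graph over $q$ at the basepoint gives $j+1$ trees: the resting pieces, and one tree containing $z$, with $a+1$ leaves say. Put $Q=|Z(q)|$. By \eqref{eq: circuits} and the Cauchy--Schwarz inequality,
\[
Q\geq\frac{m^2}{2(j+1)}\geq\frac{m^2}{4j}.
\]
The pair $(q,y)$ is good with probability $1/Q$.

A cube $q'$ having $q$ as a codimension one face is obtained by moving one end of a resting piece, in one of two directions. So the $i$-th resting piece gives $2(k_i+1)$ such cubes. In each of them that piece has merged with the tree containing $z$ to form a tree with $a+k_i+1$ leaves. Hence $Z(q')$ contains $Z(q)$ and has $Q+ak_i$ elements. The probability that $(q,y)$ is good and $(q',y)$ is not is therefore
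\[
\frac1Q-\frac1{Q+ak_i}\leq\frac{mk_i}{Q^2}.
\]
So $(q,y)$ is exposed with probability at most
\[
\frac1Q\min\Big\{1,\sum_{i=1}^j\frac{2m\,k_i(k_i+1)}{Q}\Big\},
\]
and the lower bound for $Q$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Steinberg}]
Consider the long exact sequence of $E^{\mathrm{good}}\subset E(U)$. Every class in the image of the connecting map is represented by a cycle supported on exposed pairs. By Lemmas~\ref{lem: exact} and~\ref{lem: good}, the dimension of $H_{2m-1-j}(\St_m(U))$ is therefore at most $d+O(p^{n-1})$, where $d$ is the dimension of the part of $E(U)$ spanned by the exposed pairs with $j$ resting pieces. This holds for every order, with the same error term, so it suffices to bound the expectation of $d$.

The finite stabiliser $\Sigma_q$ of a cube $q$ acts freely on the set of $y$ for which $(q,y)$ is regular. So the orbit of $q$ contributes
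\[
w(q)\sum_{y:\,(q,y)\text{ exposed}}\dim U_y\qquad\text{to $d$, where}\quad w(q)=\frac{\prod_\alpha(k_\alpha-1)!}{|\Sigma_q|}.
\]
An orbit of cubes is determined by the numbers of ends of its resting pieces and of its moving pieces. The group $\Sigma_q$ can reverse $z$, permute pieces of the same kind, and permute those ends of a piece which lie at the basepoint. So in the sum of the $w(q)$, the circuit has weight $\frac12$, a resting piece with $k+1$ ends has weight $\frac{(k-1)!}{(k+1)!}=\frac1{k(k+1)}$, and a moving piece has weight $\frac{(k-1)!}{k!}=\frac1k$. Every coefficient of $\exp(\sum_kt^k/k)=1/(1-t)$ equals $1$, so summing over the moving pieces gives a factor $1$. By Lemma~\ref{lem: exposed}, the expectation of $d$ is at most $O(p^{n-1})$ plus $\dim U$ times
\[
\frac1{2\,j!}\sum_{k_1,\dots,k_j\geq1}\Big(\prod_{i=1}^j\frac1{k_i(k_i+1)}\Big)\frac{4j}{m^2}\sum_{i=1}^j\min\Big\{1,\frac{8j\,k_i(k_i+1)}m\Big\}.
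\]
Since $\sum_k\frac1{k(k+1)}=1$, this equals
\[
\frac{2j^2}{j!\,m^2}\sum_{k\geq1}\min\Big\{\frac1{k(k+1)},\delta\Big\},\qquad\delta=\frac{8j}m.
\]
Splitting the last sum at $k=\lfloor\delta^{-1/2}\rfloor$ shows that it is at most $2\sqrt\delta$. The total is at most $8\sqrt2\,j^{5/2}/(j!\,m^{5/2})$, which completes the proof.
\end{proof}

\section{Euler characteristics of pointwise stabilisers}\label{Sec: Euler}

In this section we prove the following estimate.

\begin{prop}\label{prop: weights}
For all $n\geq2$ we have $\displaystyle\sum_{m=1}^nm^{-5/2}\chi_{m,n}\leq\frac{C\chi_{0,n}}{\sqrt{\log n}}$.
\end{prop}

Put
\[
S(x)=x+(1-x)\log(1-x)=\sum_{k\geq1}\frac{x^{k+1}}{k(k+1)},
\]
and define $\theta_{a,n}$ for $0\leq a\leq n$ by
\[
\sum_{j\geq0}\theta_{a,a+j}\,t^j=\exp\Big(-\frac{S((1-a)t)}{t}\Big).
\]

\begin{lem}\label{lem: inverse}
The upper triangular matrices $(\chi_{m,n})$ and $(\theta_{a,n})$ are inverse to each other. Consequently, with $s_m=-\theta_{0,m}$,
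\begin{equation}\label{eq: sum}
\chi_{0,n}=\sum_{m=1}^ns_m\chi_{m,n}\qquad(n\geq1).
\end{equation}
Moreover $m^2s_m\to1/e$ as $m\to\infty$.
\end{lem}

\begin{proof}
For $m<n$ the acyclicity of $K(F_n,F_m)$ gives $\sum_\sigma(-1)^{|\sigma|}\chi(\Stab\sigma)=0$, where the sum is over orbits and includes the empty system. If $B(\sigma)$ has rank $a$, then by \eqref{eq: stabiliser} the number $\chi(\Stab\sigma)$ is $(1-a)^s\chi_{m,a}$ divided by the number of automorphisms of the based dual graph. The complex $\Tr_k$ has Euler characteristic $-(k-1)!$. So the trees with $k+1$ leaves have total weight
\[
-\frac{(k-1)!}{(k+1)!}(1-a)^{k+1}.
\]
By the exponential formula, the systems with $B(\sigma)$ of rank $a$ contribute $\chi_{m,a}\theta_{a,n}$. Hence $\sum_a\chi_{m,a}\theta_{a,n}=\delta_{mn}$. Multiplying the two matrices in the other order gives \eqref{eq: sum}.

We have $s_m=\sum_{c\geq1}(-1)^{c-1}P_c(m)/c!$, where $P_c(m)$ is the sum of $\prod_i\frac1{k_i(k_i+1)}$ over all positive $k_1,\dots,k_c$ with sum $m$. The largest $k_i$ is at least $m/c$, and $\sum_k\frac1{k(k+1)}=1$. It follows that $m^2P_c(m)\leq c^3$, and by dominated convergence that $m^2P_c(m)\to c$. A second application of dominated convergence gives the limit.
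\end{proof}

For example $s_1=\frac12$, $s_2=\frac1{24}$ and $s_3=\frac1{48}$, which gives the known values $\chi_{0,2}=\chi_{0,3}=\frac1{24}$. To estimate the terms of \eqref{eq: sum} with small $m$, we invert the matrix explicitly. For $k\in\Z$ let $I_k(h)=\sum_rc_{k,r}h^r$ be the asymptotic expansion, as $h\to0^+$, of
\[
\frac1{\sqrt{2\pi h}}\int_{-1/2}^{1/2}(1-x)^{-k}e^{-S(x)/h}\,dx.
\]
It is a formal power series with constant term $1$.

\begin{lem}\label{lem: generating}
For $m\geq0$ we have $\sum_{r\geq0}\chi_{m,m+r}h^r=I_{m-1}(h)/I_0(h)$.
\end{lem}

\begin{proof}
Put $u=1-x$. Directly from the definition,
\[S(x+\delta)=S(x)-\delta\log u+uS(\delta/u).\]
Taking $\delta=(1-a)h$, we get
\[
e^{-S(x+\delta)/h}=e^{-S(x)/h}\,u^{1-a}\sum_{j\geq0}\theta_{a,a+j}\,(h/u)^j.
\]
Translating the variable by $\delta$ changes the integral defining $I_0$ by an exponentially small amount. Hence $I_0=\sum_j\theta_{a,a+j}h^jI_{a+j-1}$ for all $a\geq0$. This says that the coefficients of $h^{n-m}$ in $I_{m-1}/I_0$ form a matrix inverse to $(\theta_{a,m})$, and the claim follows from Lemma~\ref{lem: inverse}.
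\end{proof}

\begin{lem}\label{lem: small m}
For large $n$ and $1\leq m\leq\frac1{20}\log n$ we have
\[\chi_{m,n}\leq C\,n^{3/10}\log n\cdot\Gamma(n-\tfrac32).\]
\end{lem}

\begin{proof}
Substitute $x=1-e^{-v}$, so that $S=1-(1+v)e^{-v}$. Near $0$ the function $\sqrt{2S}$ is a local coordinate. Evaluating the Gaussian moments in this coordinate and using Cauchy's formula gives
\begin{equation}\label{eq: contour}
c_{k,r}=\frac{\Gamma(r+\frac12)}{\sqrt{2\pi}}\cdot\frac1{2\pi i}\oint e^{(k-1)v}\,S^{-r-1/2}\,dv,
\end{equation}
where the contour is a small circle around $0$.

In the strip $|\operatorname{Im}v|\leq\pi$ the only zero of $S$ is the double zero at $0$. This is clear on the real axis. If $v=\xi+i\eta$ is a zero with $0<\eta\leq\pi$, then $e^\xi\sin\eta=\eta$ and $e^\xi\cos\eta=1+\xi$. The first equation forces $\eta<\pi$ and $\xi>0$, while the two together give $\xi=\eta\cot\eta-1<0$. Thus $\sqrt S$ is holomorphic on the strip, and we may integrate around the rectangle $-3\leq\operatorname{Re}v\leq R$, $|\operatorname{Im}v|\leq\pi$. On the horizontal sides $S=1+(1+\xi\pm i\pi)e^{-\xi}$, so $|S|\geq1$: use the real part if $\xi\geq-1$ and the imaginary part otherwise. On the left side $|S|\geq2e^3-1$, and on the right side $|S|\geq1-(R+5)e^{-R}$.

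Write $\gamma_r=\Gamma(r+\frac12)$. Taking $k=0$ and $R\to\infty$ gives $|c_{0,r}|\leq C\gamma_r$. We have
\begin{equation}\label{eq: convolution}
\sum_{i=1}^{r-1}\gamma_i\gamma_{r-i}\leq C\gamma_r/r,
\end{equation}
so by induction on $r$ the coefficients of $1/I_0$ are also at most $C\gamma_r$ in absolute value.

By Lemma~\ref{lem: generating} we have $\chi_{1,n}=0$ for $n\geq2$, so assume that $k=m-1\geq1$. Choose $R$ with $e^R=n\log n/k$. For large $n$ we have $(R+5)e^{-R}\leq2k/n$, and so $|S|^{-r-1/2}\leq e^{3k}$ on the rectangle for all $r<n$. By \eqref{eq: contour},
\[
|c_{k,r}|\leq C\log n\cdot e^{3k}\Big(\frac{n\log n}{k}\Big)^{k-1}\gamma_r\qquad(r<n).
\]
By Lemma~\ref{lem: generating} and \eqref{eq: convolution}, the same bound holds for $\chi_{m,n}$, with $r=n-k-1$. For large $n$ we have $n^{k-1}\gamma_{n-k-1}\leq2\,\Gamma(n-\frac32)$. Hence
\[
\chi_{m,n}\leq C\log n\cdot\Big(\frac{e^3\log n}{k}\Big)^k\,\Gamma(n-\tfrac32).
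\]
The middle factor increases with $k$ in our range. At $k=\frac1{20}\log n$ it equals $n^{(3+\log20)/20}$, which is less than $n^{3/10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: weights}]
Since $\chi_{0,n}>0$, we may assume that $n$ is large. Put $m_0=\frac1{20}\log n$, and recall from Corollary~\ref{cor: top dimension} that $\chi_{m,n}\geq0$. By Theorem~\ref{thm: BV}, $\chi_{0,n}$ is asymptotic to a positive multiple of $n\,\Gamma(n-\frac32)/\log^2n$. So Lemma~\ref{lem: small m} gives
\[
\sum_{1\leq m\leq m_0}\chi_{m,n}\leq C\chi_{0,n}/\sqrt n.
\]
By Lemma~\ref{lem: inverse} the $s_m$ are bounded, and $s_m\geq1/(3m^2)$ for $m>m_0$. Thus \eqref{eq: sum} gives $\sum_{m>m_0}m^{-2}\chi_{m,n}\leq C\chi_{0,n}$. The terms with $m>m_0$ in the proposition therefore add up to at most $C\chi_{0,n}/\sqrt{m_0}$.
\end{proof}

\section{The homology of congruence subgroups of \texorpdfstring{$\Out(F_n)$}{Out(Fn)}}\label{Sec: main}

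We now combine the previous sections. They give a bound for $\Aut(F_n)$, whose Euler characteristic is $n-1$ times larger than that of $\Out(F_n)$. To recover this factor we work modulo an auxiliary prime.

\begin{thm}\label{thm: main}
For all $n\geq2$ and $j\geq1$,
\[
\left|\frac{\beta_{2n-3}(n)}{|\chi(\Out(F_n))|}-1\right|\leq \frac{C}{\sqrt{\log n}}
\qquad\text{and}\qquad
\frac{\beta_{2n-3-j}(n)}{|\chi(\Out(F_n))|}\leq \frac{C}{\sqrt{\log n}}\cdot\frac{j^3}{j!}.
\]
\end{thm}

\begin{proof}
Fix a prime $\ell>n+1$. Put $\Bbbk=\F_\ell$, $Y_p=\GL_n(\F_\ell)\times\Omega_n$ and $W=\Bbbk[Y_p]$. By Example~\ref{ex: generic} and Proposition~\ref{prop: relative}, $H_q(A_{m,n};W)$ is negligible for $q\neq2(n-m)$. The restriction map $Y_p\to\Omega_m$ is $A_{m,n}$-invariant, and its fibres have $O(p^{n-m})$ points. So $H_{2(n-m)}(A_{m,n};W)$ is a labelled family of $\Aut(F_m)$-modules, and its dimension is given by Corollary~\ref{cor: top dimension}. Proposition~\ref{prop: rank filtration}, Theorem~\ref{thm: Steinberg} and Proposition~\ref{prop: weights} now give
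\begin{equation}\label{eq: Aut}
\limsup_{p\to\infty}\frac{\dim H_{2n-2-j}(\Aut(F_n);W)}{|Y_p|}\leq\frac{12j^3}{j!}\sum_{m=1}^n\frac{\chi_{m,n}}{m^{5/2}}\leq\frac{j^3}{j!}\cdot\frac{C\chi_{0,n}}{\sqrt{\log n}}.
\end{equation}

Consider the extension $1\to F_n\to\Aut(F_n)\to\Out(F_n)\to1$. By Shapiro's lemma, the map $H_*(\Aut(F_n);W)\to H_*(\Out(F_n);W)$ is a direct sum of maps induced on mod $\ell$ homology by fibrations with fibre a finite graph of Euler characteristic $1-n$. This number is invertible in $\F_\ell$, so the Becker--Gottlieb transfer \cite{BG} shows that the map is onto. Hence the Lyndon--Hochschild--Serre spectral sequence, which has two rows, degenerates, and we get an injection
\[
H_k(\Out(F_n);H_1(F_n;\F_\ell)\otimes W)\hookrightarrow H_{k+1}(\Aut(F_n);W).
\]
The action on $H_1(F_n;\F_\ell)$ factors through $\GL_n(\F_\ell)$, and $W$ has the regular representation of this group as a tensor factor. So $H_1(F_n;\F_\ell)\otimes W\cong W^n$. Together with the universal coefficient theorem this gives
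\[
\dim H_k(\Out(F_n);\Q[Y_p])\leq\dim H_k(\Out(F_n);W)\leq\tfrac1n\dim H_{k+1}(\Aut(F_n);W).
\]
The sequence $(Y_p)$ is asymptotically free, and $\chi_{0,n}=(n-1)|\chi(\Out(F_n))|$. So the second inequality of the theorem follows from \eqref{eq: Aut} and Theorem~\ref{thm: approx}.

By \eqref{eq: euler} we have $\sum_k(-1)^k\beta_k(n)=\chi(\Out(F_n))<0$, and $\beta_k(n)=0$ for $k>2n-3$. Since $\sum_jj^3/j!$ converges, the first inequality follows from the second.
\end{proof}

\section{Low dimensional calculations and Farrell--Tate \texorpdfstring{$K$}{K}-theory}\label{Sec: low}

In low degrees the rank filtration gives exact vanishing.

\begin{prop}\label{prop: low}
If $n\geq3$ then $\beta_k(n)=0$ for $k\leq n-1$. In particular $\beta_3(3)=\frac1{48}$, and $\beta_k(3)=0$ for $k\neq3$.
\end{prop}

\begin{proof}
Let $W=\Q[\Omega_n]$. As in the proof of Theorem~\ref{thm: main}, the homology of $\Aut(F_n)$ with coefficients in $W$ surjects onto that of $\Out(F_n)$. So it suffices to show that $\dim H_k(\Aut(F_n);W)=o(p^n)$. In Proposition~\ref{prop: rank filtration} only the terms with $q=2(n-m)$ can fail to be negligible. As $\St_m$ vanishes below degree $m$, these terms are zero unless $k\geq2n-m-1$. This settles $k\leq n-2$, and for $k=n-1$ it leaves only $H_n(\St_n(W))=H_n(\St_n)\otimes_{\Aut(F_n)}W$.

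The module $H_n(\St_n)$ is generated by marked roses, that is by symbols $[x_1,\dots,x_n]$ indexed by bases of $F_n$. These are alternating and unchanged by inverting an entry. A graph consisting of a tripod and $n-2$ loops gives the relation
\[
[x_1,x_2,\dots]=[x_1x_2,x_2,\dots]+[x_1,x_1x_2,\dots].
\]
The kernel of $\Aut(F_n)\to\GL_n(\Z)$ acts trivially on $W$, and its orbits on bases of $F_n$ are the bases of $\Z^n$. By Bykovskii's theorem \cite{Bykovskii}, the abelianised symbols and relations present the Steinberg module of $\SL_n(\Q)$. By Borel--Serre duality \cite{BS}, $H_n(\St_n(W))$ is therefore a quotient of $H^{n(n-1)/2}(\SL_n(\Z);W)$. The $\ell^2$-Betti numbers of $\SL_n(\Z)$ vanish for $n\geq3$ \cite{Borel,Gaboriau}, so this has dimension $o(p^n)$ by Theorem~\ref{thm: approx}.

The last sentence of the proposition follows from $\chi(\Out(F_3))=-\frac1{48}$.
\end{proof}

We recall two results of Andrew and Patchkoria. By \cite[Proposition A]{AP}, for any prime $p$,
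\[
\widehat{K_p}^{i}(B\Out(F_N))\cong\prod_{[g]}\ \prod_{k\equiv i\bmod 2}H^k(C\langle g\rangle;\Q_p),
\]
where $[g]$ runs over the conjugacy classes of non-trivial elements of $p$-power order and $C\langle g\rangle$ is the centraliser. By \cite[Section 6]{AP}, if $N=p(n-1)+1$ with $n\geq2$, there is exactly one class $[\Phi]$ of order $p$ which has no lift of order $p$ to $\Aut(F_N)$, and $C\langle\Phi\rangle/\langle\Phi\rangle\cong\Gamma_1(p)\leq\Out(F_n)$.

\begin{thm}\label{thm: K}
For $n\geq2$ and $i=0,1$, the limit
\[
\kappa^i(n)=\lim_{p\to\infty}p^{-n}\dim_{\Q_p}\widehat{K_p}^i(B\Out(F_{p(n-1)+1}))_\Phi
\]
exists. We have
\[
\kappa^1(n)=|\chi(\Out(F_n))|+\kappa^0(n)\qquad\text{and}\qquad0\leq\kappa^0(n)\leq\frac{C\,|\chi(\Out(F_n))|}{\sqrt{\log n}}.
\]
Moreover $\kappa^1(3)=\frac1{48}$ and $\kappa^0(3)=0$.
\end{thm}

\begin{proof}
The groups $C\langle\Phi\rangle$ and $\Gamma_1(p)$ have the same rational Betti numbers, and $\Gamma_1(p)$ has index $p^n-1$ in $\Out(F_n)$. So $\kappa^i(n)$ is the sum of the $\beta_k(n)$ with $k\equiv i$ modulo $2$. The alternating sum of the $\beta_k(n)$ is $\chi(\Out(F_n))$, and the remaining claims follow from Theorem~\ref{thm: main} and Proposition~\ref{prop: low}.
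\end{proof}

\begin{rem}
For $n=2$ we have $\kappa^0(2)=\beta_0(2)=0$, and so $\kappa^1(2)=\frac1{24}$. This is the leading coefficient of the exact formula $\frac1{24}(p-5)(p-7)$ of \cite{AP}. The first value which we do not determine is $\kappa^0(4)=\beta_4(4)$.
\end{rem}

\end{document}
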